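# Privacy Amplification by Iteration for Correlated Noise: Exact Last-Iterate Accounting

Claude

*Autonomous unpublished manuscript*

## Abstract

Two ideas reduce the noise needed to train a model with differential privacy. Correlated noise, as in DP-FTRL and the matrix mechanisms, lets later perturbations cancel earlier ones. Amplification by iteration exploits the fact that only the final model is published. So far the two have been analyzed separately. Guarantees for correlated noise assume that every iterate is revealed, while amplification by iteration assumes that the noise is independent across steps.

We prove amplification by iteration for Gaussian noise with an arbitrary covariance across time, for smooth convex and strongly convex losses. The guarantee is the value of a quadratic program. For completely monotone noise it is the exact worst-case privacy curve, for every participation pattern. This class contains the square-root, $\nu$-DP-FTRL, $\lambda$-CGD and buffered linear Toeplitz mechanisms in explicit parameter ranges. As applications, hiding the iterates of the square-root mechanism saves a factor $\Omega(\log T)$ in noise variance over $T$ steps, and the privacy loss stays bounded in $T$ under strong convexity or on a bounded domain.

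## 1 Introduction

Most private learning algorithms perturb the updates of gradient descent. This paper studies the iteration

$$
X_t=\Pi_K\big(X_{t-1}-h\nabla f_t(X_{t-1})+N_t\big),\qquad t=1,\dots,T. \tag{NGD}
$$

Here $f_t$ is the loss on the $t$-th batch, $h$ is the step size, and $\Pi_K$ is the projection onto a closed convex set $K\subseteq\mathbb R^d$. The noise $(N_1,\dots,N_T)$ is centered Gaussian with covariance $\Sigma\otimes I_d$, where $\Sigma$ is a positive definite $T\times T$ matrix. We ask how much the last iterate $X_T$ reveals about one training example.

**Motivation for correlated noise.** When $\Sigma$ is diagonal, the noise accumulates like a random walk. Negative correlations prevent this at a modest cost in privacy. This is the principle behind DP-FTRL [KMS+21] and the matrix mechanisms [DMR+22, CMRT23], which are used in production [XZA+23]. Their privacy analysis covers the whole trajectory $(X_1,\dots,X_T)$, even when only $X_T$ is released.

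**Analysis of hidden iterates.** For convex losses and independent noise, hiding the trajectory is known to help. Feldman, Mironov, Talwar and Thakurta [FMTT18] showed that later noise continues to protect an example used earlier. The privacy loss of $X_T$ even stays bounded as $T\to\infty$, both for strongly convex losses [CYS21, YS22] and on bounded domains [AT22, BSA24].

These arguments add up the privacy costs of separate steps, which requires independence. With correlated noise, $(X_t)$ is not a Markov chain. Moreover, later noise is designed to remove earlier noise, so it is unclear whether it protects anything. We know of no last-iterate analysis of these mechanisms that improves on releasing the trajectory.

### 1.1 Contribution

We measure privacy by Gaussian differential privacy (GDP), in which a smaller parameter $\mu$ means more privacy. Let $c\le1$ be the contraction factor of a gradient step. Let $s_t$ bound the effect of the differing example on update $t$.

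#### 1.1.1 Amplification by iteration for every covariance

The trajectory analysis pays for the discrepancy $s_t$ at time $t$. In §3 we show that payment can be postponed, and that the unpaid balance shrinks by the factor $c$ at each step. A payment schedule $a$ costs $a^\top|\Sigma^{-1}|a$, where the absolute value is entrywise. The schedule $a=s$ gives the usual trajectory bound, so the optimized bound is never worse.

#### 1.1.2 Exact last-iterate accounting

In §4 we show that the optimized bound cannot be improved for a large family of mechanisms.

**Theorem 1.1** (Informal version of Theorem 4.2). *For completely monotone noise and any $s$, the worst-case privacy curve of $X_T$ is exactly that of $\mu$-GDP, where*

$$
\mu^2=\max\big\{2\langle s,w\rangle-w^\top\Sigma w\ :\ w_t\le c\,w_{t+1}\text{ for all }t<T\big\}.
$$

*The worst case is attained by one-dimensional quadratic losses.*

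Some hypothesis on $\Sigma$ is needed. For other covariances, quadratic losses can understate the privacy loss by an unbounded factor (Proposition 4.8). We do not determine the exact privacy curve for every $\Sigma$.

#### 1.1.3 Applications to private training

In §5 we evaluate the bound for anticorrelated Toeplitz noise. Up to constants, the mechanism enters only through the variance of the accumulated noise.

**Theorem 1.2** (Informal version of Corollary 5.1). *Suppose that the losses are convex and that each example is used once in each of $k$ epochs, with sensitivity $\Delta$. Let $\sigma$ be the noise scale, and let $\sigma^2V_T$ be the variance of one coordinate of $N_1+\dots+N_T$. Then the optimal GDP parameter of $X_T$ is*

$$
\mu\asymp\frac{\Delta}{\sigma}\Big(1+\frac{k}{\sqrt{V_T}}\Big).
$$

Thus the noise that survives cancellation protects the example about as well as if it had been added at the end. For the square-root mechanism, this improves the optimal trajectory guarantee by a factor $\Omega(\log T)$ in $\mu^2$. We also obtain bounds that are uniform in $T$ for strongly convex losses and for bounded domains.

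### 1.2 Techniques

**Starting point.** We use an auxiliary process that runs on one dataset and is steered to agree with the run on the other dataset at time $T$. This device goes back to the coupling of [ATW06]. It underlies the shift arguments of [FMTT18, AC25], and it was brought to GDP in [BSA24].

**Correlated noise.** The steering term at time $t$ depends only on earlier noise. This remains true after we whiten the noise with a triangular matrix. The cost of steering is then a single quadratic form, which we bound on every sample path. No Markov property is needed.

**Optimality.** The main difficulty is to show that nothing has been lost. Quadratic losses give a lower bound in the form of a concave maximization, and its dual variable is a payment schedule. That schedule could have negative entries, and then our coupling could not implement it. Lemma 4.6 rules this out. It represents the noise as a mixture of exponentials and compares the payments at two times by a sign-change argument of the kind used in total positivity [Kar68].

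### 1.3 Related work

**Correlated noise mechanisms.** The designs covered below are the square-root factorization [FHU23], $\nu$-DP-FTRL [CDP+24], buffered linear Toeplitz matrices [DMP+24], the banded inverse square root [KMUL25], and $\lambda$-CGD [KMPL26]. Amplification by *subsampling* has been developed for such mechanisms [CGST24, DG26, SK26]. Those results also concern the full trajectory.

**Hidden iterates.** For independent noise, [BSA24] gives GDP bounds and shows that they are exact for full-batch descent on strongly convex losses. The use of the diameter in Theorem 3.1 follows [AT22]. Two extreme forms of correlation have their own analyses: output perturbation [WLK+17], and gradient descent on an objective that is perturbed once [WA26]. Without convexity, hiding the iterates need not help at all [Ann24].

## 2 Preliminaries

Let $\Phi$ be the standard normal distribution function.

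**Definition 2.1** (GDP [DRS22]). Two laws $P,Q$ are *$\mu$-indistinguishable* if, for every event $E$,

$$
P(E)\le\Phi\big(\Phi^{-1}(Q(E))+\mu\big).
$$

Taking complements shows that this relation is symmetric. It is preserved by post-processing, and $\mu$ is the least valid parameter for the pair $\mathcal N(0,1),\mathcal N(\mu,1)$. It implies that every $f$-divergence between $P$ and $Q$ is at most its value for that pair [DRS22].

**Assumption 2.2** (Adjacent runs). The runs $(X_t)$ and $(X'_t)$ of (NGD) start at the same point $x_0\in K$ and use losses $(f_t)$ and $(f'_t)$ respectively. All losses are $\alpha$-strongly convex and $(1/h)$-smooth on $\mathbb R^d$, where $0\le\alpha<1/h$. On $K$ we have $h\|\nabla f_t-\nabla f'_t\|\le s_t$.

Put $c:=1-h\alpha\in(0,1]$. The maps $\phi_t:=\mathrm{id}-h\nabla f_t$ and $\phi'_t:=\mathrm{id}-h\nabla f'_t$ are $c$-Lipschitz.

Let $\mu^\star(s)$ be the least $\mu$ such that $X_T$ and $X'_T$ are $\mu$-indistinguishable for all such runs, over all $d$ and $K$. Define $\mu^\star_D(s)$ in the same way, but only over sets $K$ of diameter at most $D$.

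Write $\Sigma=BB^\top$ with $B$ lower triangular, and put $C:=B^{-1}$ and $M:=C^\top C=\Sigma^{-1}$. These matrices act on the time index. Thus $N=Bz$, where $z_1,\dots,z_T$ are independent standard Gaussian vectors.

The next lemma is the fully adaptive composition theorem for Gaussian mechanisms [ST22, KTH23]. We include a proof in Appendix A.

**Lemma 2.3** (Predictable shifts). *Suppose that $u_t$ is a measurable function of $z_1,\dots,z_{t-1}$ and that $\sum_t\|u_t\|^2\le\mu^2$ always. Then the laws of $z+u$ and $z$ are $\mu$-indistinguishable.*

Our examples use *Toeplitz noise*

$$
N_t=\sigma\Big(z_t-\sum_{k=1}^{t-1}p_kz_{t-k}\Big).
$$

Its *impulse response* $g$ and *accumulated variance* $V$ are

$$
g_0:=1,\qquad g_n:=c\,g_{n-1}-p_n,\qquad V_n:=\sum_{k=0}^{n-1}g_k^2 .
$$

These are defined so that

$$
Z_n:=\sum_{t\le n}c^{n-t}N_t=\sigma\sum_{t\le n}g_{n-t}z_t. \tag{2.1}
$$

**Definition 2.4.** Toeplitz noise has *no overshoot* if $p_n\ge0$ and $g_n\ge0$ for all $n\ge1$.

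In words, later steps cancel part of each perturbation but never more than remains of it. In this case $g_{n+1}\le cg_n$. The identity

$$
c^{-n}g_n=1-\sum_{k=1}^np_kc^{-k} \tag{2.2}
$$

shows that $\sum_kp_k\le1$. Also $\sigma B^{-1}$ is the inverse of $I-P$ for a strictly lower triangular $P$ with nonnegative entries. Hence $C$ and $M$ have nonnegative entries.

The symbols $\lesssim$ and $\asymp$ hide universal constants.

## 3 Amplification by iteration for arbitrary covariances

### 3.1 Main result

A *schedule* for $s\in\mathbb R_+^T$ is a vector $a\in\mathbb R_+^T$ whose *balances*

$$
r_0:=0,\qquad r_t:=c\,r_{t-1}+s_t-a_t \tag{3.1}
$$

are nonnegative and satisfy $r_T=0$. Let $\mathcal A(s)$ be the set of schedules, and define

$$
\mathsf U(s):=\min_{a\in\mathcal A(s)}\sqrt{a^\top|M|\,a}.
$$

**Theorem 3.1** (Amplification by iteration). *For every $\Sigma\succ0$ and $s\in\mathbb R_+^T$, we have $\mu^\star(s)\le\mathsf U(s)$. Moreover, for every $0\le\tau<T$,*

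$$
\mu_D^\star(s)\le\mathsf U(s^{(\tau)}),\qquad s^{(\tau)}:=(0,\dots,0,\ cD+s_{\tau+1},\ s_{\tau+2},\dots,s_T).
$$

**Remark 3.2** (Computation). If $M$ has nonnegative entries, then $\mathsf U(s)=\min_{a\in\mathcal A(s)}\|Ca\|$ is given by a convex quadratic program. A sum of schedules is a schedule for the sum, so in this case $\mathsf U$ is subadditive. It is also positively homogeneous.

**Remark 3.3** (Other step sizes). The proof uses only that $\phi_t$ is $c$-Lipschitz. It therefore applies to $\beta$-smooth losses and any $h\le2/\beta$, with $c=\max\{|1-h\alpha|,|1-h\beta|\}$.

### 3.2 Warm up: a single participation

Let $e_i$ denote the $i$-th standard basis vector.

**Lemma 3.4** (Optimal schedule for one participation). *For Toeplitz noise with no overshoot and $n:=T-i+1$,*

$$
\mathsf U(e_i)=\frac{c^{n-1}}{\sigma\sqrt{V_n}}.
$$

*Proof.* By scaling, take $\sigma=1$. A vector $a\ge0$ is a schedule for $e_i$ exactly when it vanishes before time $i$ and $\sum_tc^{T-t}a_t=c^{n-1}$. Put $u=Ca$, which also vanishes before time $i$. By (2.1), the constraint reads $\sum_{t\ge i}g_{T-t}u_t=c^{n-1}$. Cauchy–Schwarz gives $\|u\|\ge c^{n-1}/\sqrt{V_n}$.

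Equality holds for $u_t=\kappa g_{T-t}\mathbf 1_{t\ge i}$ with $\kappa=c^{n-1}/V_n$. The corresponding vector $a=Bu$ is nonnegative. Indeed, $g$ is nonincreasing, so for $t\ge i$,

$$
a_t=\kappa\Big(g_{T-t}-\sum_{k=1}^{t-i}p_kg_{T-t+k}\Big)\ge\kappa g_{T-t}\Big(1-\sum_kp_k\Big)\ge0. \qquad\blacksquare
$$

### 3.3 Construction of the auxiliary process

Fix $a\in\mathcal A(s)$ with balances $r$. Starting from $Y_0=x_0$, define

$$
\begin{aligned}
U_t&:=\phi_t(X_{t-1})-\phi'_t(Y_{t-1}),\\
A_t&:=\frac{a_t}{a_t+r_t}\,U_t,\\
Y_t&:=\Pi_K\big(\phi'_t(Y_{t-1})+N_t+A_t\big),
\end{aligned}
$$

with the convention $0/0=0$. Thus $Y$ runs on the second dataset with the shifted noise $N+A$.

**Lemma 3.5** (Distance bound). *For all $t$, we have $\|A_t\|\le a_t$ and $\|X_t-Y_t\|\le r_t$. In particular, $Y_T=X_T$.*

*Proof.* By induction, $\|U_t\|\le cr_{t-1}+s_t=a_t+r_t$. Hence $\|A_t\|\le a_t$ and $\|U_t-A_t\|\le r_t$. Since $\Pi_K$ is nonexpansive, $\|X_t-Y_t\|\le\|U_t-A_t\|$. $\blacksquare$

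### 3.4 Privacy bound via predictable shifts

*Proof of Theorem 3.1.* The shift $A_t$ is a function of $z_1,\dots,z_{t-1}$. Since $C$ is lower triangular, so is $u_t:=(CA)_t$. By Lemma 3.5,

$$
\sum_t\|u_t\|^2=\sum_{t,t'}M_{tt'}\langle A_t,A_{t'}\rangle\le a^\top|M|\,a .
$$

Let $F'$ be the map from the noise to the last iterate on the second dataset. Then $X'_T$ has the law of $F'(Bz)$, while $X_T=Y_T=F'(B(z+u))$. Lemma 2.3 and post-processing give the first claim.

For the second claim, take $a\in\mathcal A(s^{(\tau)})$. Then $a_t=r_t=0$ for $t\le\tau$, so no shift is applied up to time $\tau$. Both $X_\tau$ and $Y_\tau$ lie in $K$. Therefore

$$
\|U_{\tau+1}\|\le cD+s_{\tau+1}=a_{\tau+1}+r_{\tau+1}.
$$

The induction in Lemma 3.5 now runs from time $\tau+1$, and the rest of the argument is unchanged. $\blacksquare$

## 4 Exact accounting for completely monotone noise

### 4.1 Main result

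**Definition 4.1.** Toeplitz noise is *completely monotone* if $g_n=\int x^n\,\nu(\mathrm dx)$ for all $n\ge0$, where $\nu$ is a probability measure on $[0,c]$ and $0^0=1$.

In this case

$$
p_n=\int x^{n-1}(c-x)\,\nu(\mathrm dx)\ge0, \tag{4.1}
$$

so there is no overshoot. Define the cone

$$
\mathcal W:=\{w\in\mathbb R^T: w_t\le c\,w_{t+1}\text{ for all }t<T\}.
$$

**Theorem 4.2** (Exact last-iterate privacy). *For completely monotone noise and every $s\in\mathbb R_+^T$,*

$$
\mu^\star(s)^2=\min_{a\in\mathcal A(s)}a^\top Ma=\max_{w\in\mathcal W}\big\{2\langle s,w\rangle-w^\top\Sigma w\big\}.
$$

*Moreover, there are quadratic losses on $K=\mathbb R$ for which $X_T$ and $X'_T$ are Gaussians of equal variance whose means are $\mu^\star(s)$ standard deviations apart.*

In particular, the theorem gives the exact worst-case $(\varepsilon,\delta)$ curve. It also shows that the worst-case Rényi divergence of order $q$ is $q\mu^\star(s)^2/2$.

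The following examples are verified in Appendix B.

**Lemma 4.3** (Examples). *The following noise processes are completely monotone.*

1. *Independent noise, and $\lambda$-CGD noise $N_t=\sigma(z_t-\lambda z_{t-1})$ with $0\le\lambda\le c$.*
2. *The noise with $1-\sum_np_ny^n=(1-\lambda y)^\gamma$, where $0<\lambda\le c$ and $0<\gamma<1$. For $\gamma=1/2$ this is $\nu$-DP-FTRL. If also $\lambda=c=1$, it is the square-root mechanism.*
3. *Buffered linear Toeplitz noise, for which $\sigma C$ has subdiagonal entries $\sum_i\omega_i\theta_i^{n-1}$, $n\ge1$, provided that $\omega_i>0$, $0<\theta_i<c$ and $\sum_i\omega_i/\theta_i\le1$.*

**Remark 4.4** (Scope of exactness). The extremal losses have curvatures in $[\alpha,1/h]$ that vary with $t$. This is allowed when only the participation times of the differing example are constrained. If the other data must repeat periodically, or if the smoothness is smaller than $1/h$, the formula remains an upper bound but need not be attained.

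### 4.2 Lower bound from quadratic losses

**Lemma 4.5.** *For any $\Sigma\succ0$ and any nonzero $w\in\mathcal W\cap\mathbb R_+^T$,*

$$
\mu^\star(s)\ge\frac{\langle s,w\rangle}{\sqrt{w^\top\Sigma w}}.
$$

*Proof.* Note that $w_T>0$. Choose $\lambda_1,\dots,\lambda_T\in[0,c]$ with $w_t=\lambda_{t+1}w_{t+1}$ for all $t<T$. On $K=\mathbb R$ with $x_0=0$, take

$$
f_t(x)=\frac{(1-\lambda_t)\,x^2}{2h},\qquad f'_t(x)=f_t(x)-\frac{s_tx}{h}.
$$

These losses satisfy Assumption 2.2, with $\phi_t(x)=\lambda_tx$ and $\phi'_t(x)=\lambda_tx+s_t$. Hence $w_TX_T=\langle w,N\rangle$ and $w_TX'_T=\langle w,N\rangle+\langle s,w\rangle$. Both are Gaussian with variance $w^\top\Sigma w$. $\blacksquare$

### 4.3 Positivity of the optimal schedule

The candidate schedule is $a=\Sigma w$, where $w$ is the maximizer in Theorem 4.2. Since $\Sigma$ can have negative entries, the sign of $a$ is not evident. The next lemma propagates nonnegativity backward along an interval on which the constraints of $\mathcal W$ are tight.

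**Lemma 4.6** (Backward propagation). *Suppose that the noise is completely monotone and $\nu((0,c))>0$. Let $w\in\mathcal W$ with $w_T\ge0$, and put $a:=\Sigma w$ and $\omega_n:=cw_{n+1}-w_n\ge0$. Let $t<j\le T$, and suppose that $\omega_n=0$ for $t\le n<j$. If $a_j\ge0$, then $a_t\ge0$.*

*Proof.* Take $\sigma=1$ and $d=1$. The hypothesis on $\nu$ makes every $g_n$ and $p_n$ positive. Both are moment sequences, so both are log-convex by Cauchy–Schwarz. Define

$$
q_u(x):=1-\sum_{k=1}^{u-1}p_kx^k .
$$

This function is nonincreasing for $x\ge0$. By (2.2), $q_u(1/c)=c^{1-u}g_{u-1}>0$, so $q_u>0$ on $[0,1/c]$.

*Step 1: a formula for $a$.* From (2.1),

$$
\operatorname{Cov}(N_u,Z_n)=
\begin{cases}
\displaystyle\int x^{n-u}q_u(x)\,\nu(\mathrm dx), & n\ge u,\\[2mm]
\displaystyle-\sum_{m=1}^np_{u-m}\,g_{n-m}, & n<u.
\end{cases}
$$

Telescoping gives $\langle w,N\rangle=w_TZ_T-\sum_{n<T}\omega_nZ_n$, and we have $a_u=\operatorname{Cov}(N_u,\langle w,N\rangle)$. The terms with $t\le n<j$ vanish. So for $u\in\{t,j\}$,

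$$
a_u=P_u+\int x^{j-u}q_u(x)\,Q(x)\,\nu(\mathrm dx), \tag{4.2}
$$

where

$$
P_u:=\sum_{n<t}\omega_n\sum_{m=1}^np_{u-m}\,g_{n-m},\qquad
Q(x):=w_Tx^{T-j}-\sum_{n=j}^{T-1}\omega_nx^{n-j}.
$$

*Step 2: the integrals.* The function $Q(x)/x^{T-j}$ is nondecreasing for $x>0$. Hence there is $x_*\in[0,c]$ such that $Q\le0$ on $[0,x_*)$ and $Q\ge0$ on $(x_*,c]$. The ratio

$$
R(x):=\frac{x^{j-t}q_t(x)}{q_j(x)}=x^{j-t}\Big(1+\frac{\sum_{k=t}^{j-1}p_kx^k}{q_j(x)}\Big)
$$

is nonnegative and nondecreasing on $[0,1/c]$. Therefore $(R(x)-R(x_*))\,Q(x)\ge0$ on $[0,c]$. Integrating against $q_j\,\mathrm d\nu$ gives

$$
\int x^{j-t}q_tQ\,\mathrm d\nu\ \ge\ R(x_*)\int q_jQ\,\mathrm d\nu. \tag{4.3}
$$

*Step 3: the sums.* If $t=1$, then $P_t=P_j=0$. Otherwise, for $1\le m<t$,

$$
\frac{p_{t-m}}{p_{j-m}}\ \ge\ \frac{p_{t-1}}{p_{j-1}}\ \ge\ \frac{g_{t-1}}{g_{j-1}}\ =\ R(1/c)\ \ge\ R(x_*).
$$

The first inequality is the log-convexity of $p$. The second holds because $p_n/g_n=cg_{n-1}/g_n-1$ is nonincreasing in $n$, by the log-convexity of $g$. In either case $P_t\ge R(x_*)P_j$.

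Together with (4.2) and (4.3), this gives $a_t\ge R(x_*)\,a_j\ge0$. $\blacksquare$

### 4.4 Matching the two bounds

*Proof of Theorem 4.2.* We may assume that $s\ne0$. Let $w$ be the unique maximizer and let $\mathcal V$ be the maximum value. Small positive multiples of $(c^{T-t})_t$ show that $\mathcal V>0$. If $w_T<0$, then every $w_t$ is negative and so is the objective. Hence $w_T\ge0$.

Put $a:=\Sigma w$ and $\omega_t:=cw_{t+1}-w_t$. The constraints are linear, so the Karush–Kuhn–Tucker conditions hold. They provide multipliers $r_1,\dots,r_{T-1}\ge0$ such that, with $r_0=r_T=0$,

$$
a_t=cr_{t-1}+s_t-r_t\quad(1\le t\le T),\qquad r_t\,\omega_t=0\quad(1\le t<T). \tag{4.4}
$$

We claim that $a\ge0$. Suppose first that $\nu((0,c))>0$.

- If $r_t=0$, then $a_t\ge0$ by (4.4).
- If $r_t>0$, let $j>t$ be the first index with $r_j=0$. Then $a_j\ge0$, and $\omega_n=0$ for $t\le n<j$. Lemma 4.6 gives $a_t\ge0$.

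For general $\nu$, apply this to $(1-\varepsilon)\nu+\varepsilon\delta_{c/2}$, with $p$ defined by (4.1), and let $\varepsilon\downarrow0$. The matrix $\Sigma$ depends continuously on $\varepsilon$, and the maximizer depends continuously on $\Sigma\succ0$. This proves the claim.

By (4.4), $a$ is a schedule with balances $r$. Also $w=Ma\ge0$, since $M$ has nonnegative entries. Taking the inner product of (4.4) with $w$ gives

$$
w^\top\Sigma w=\langle s,w\rangle+\sum_{t<T}r_t\omega_t=\langle s,w\rangle .
$$

Hence $\mathcal V=w^\top\Sigma w=a^\top Ma$. Theorem 3.1 and Lemma 4.5 now yield

$$
\mu^\star(s)^2\le\mathsf U(s)^2\le a^\top Ma=\mathcal V=\frac{\langle s,w\rangle^2}{w^\top\Sigma w}\le\mu^\star(s)^2 .
$$

So equality holds throughout, and the instance in Lemma 4.5 is extremal. $\blacksquare$

**Corollary 4.7.** *For completely monotone noise, an example that is used only at time $i$, with sensitivity $\Delta$, has exact privacy parameter $c^{T-i}\Delta/(\sigma\sqrt{V_{T-i+1}})$.*

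*Proof.* Combine Theorem 4.2 with Lemma 3.4. $\blacksquare$

### 4.5 Beyond complete monotonicity

Quadratic losses are not the worst case for every covariance, even when the correlations are negative.

**Proposition 4.8.** *Let $T=2$, $\alpha=0$ and $s=(1,0)$, and take $N_1=\rho z_1$ and $N_2=-3N_1+z_2$. For quadratic losses on $K=\mathbb R^d$, the last iterates are $1/(2\rho)$-indistinguishable. However, $\mu^\star(s)\ge1/8$ for all large $\rho$.*

The proof, in Appendix B, uses an oscillating loss that imprints a periodic pattern on the law of $X_2$.

## 5 Application to private training

The results in this section require only Toeplitz noise with no overshoot. When $\alpha=0$, they therefore also cover the banded inverse square root, which is obtained by truncating the sequence $(p_n)$ of the square-root mechanism. The proofs are in Appendix C.

### 5.1 Multiple epochs

**Corollary 5.1** (Convex losses). *Let $\alpha=0$ and $T=kb$. Let $\mu_{k,b}$ be the maximum of $\mu^\star(\Delta\mathbf 1_S)$ over sets $S$ of at most $k$ times, any two of which are at least $b$ apart. Then*

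$$
\frac\Delta\sigma\max\Big\{\frac1{\sqrt2},\frac{k}{\sqrt{V_T}}\Big\}\ \le\ \mu_{k,b}\ \le\ \frac\Delta\sigma\Big(1+\frac{2k}{\sqrt{V_T}}\Big).
$$

We compare this with releasing the trajectory. The optimal parameter is then $\mu_{\rm all}=\Delta\max_S\|C\mathbf 1_S\|$ [DMR+22, CMRT23], and it is attained by linear losses.

**Corollary 5.2** (Square-root mechanism). *For the square-root mechanism with $T=kb\ge2$,*

$$
\mu_{k,b}^2\asymp\frac{\Delta^2}{\sigma^2}\Big(1+\frac{k^2}{\log T}\Big)\lesssim\frac{\mu_{\rm all}^2}{\log T}.
$$

**Remark 5.3** (Choice of mechanism). For any covariance, Lemma 4.5 with $w=\mathbf 1$ shows that $\mu$-GDP forces each coordinate of $N_1+\dots+N_T$ to have standard deviation at least $k\Delta/\mu$. Calibrating $\sigma$ by Corollary 5.1 gives every partial sum standard deviation at most $(\sqrt{V_T}+2k)\Delta/\mu$. So, by this measure, every mechanism with no overshoot and $V_T\le k^2$ is optimal within a factor of $3$. Independent noise meets this condition exactly when there are at least as many epochs as batches.

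### 5.2 Strong convexity

**Corollary 5.4** (Participation in every step). *Let $\Lambda_n:=\sum_{m<n}c^m$. Then*

$$
\frac{\Delta\Lambda_T}{\sigma\sqrt{V_T}}\ \le\ \mu^\star(\Delta\mathbf 1)\ \le\ \frac{2\Delta\Lambda_T}{\sigma\sqrt{V_T}}.
$$

If $\alpha>0$, then $\Lambda_T\le1/(h\alpha)$, so the privacy loss is bounded uniformly in $T$. In contrast, the parameter for the trajectory is $\Delta\|C\mathbf 1\|\ge\Delta\sqrt T/\sigma$.

### 5.3 Bounded domains

**Corollary 5.5** (Bounded diameter). *Let $\alpha=0$, and put*

$$
\bar T:=\min\{T,\lceil D/\Delta\rceil\},\qquad \bar\mu:=\frac{\Delta\bar T}{\sigma\sqrt{V_{\bar T}}}.
$$

*Then*

$$
\tfrac14\bar\mu^2-4\log(12\bar T)\ \le\ \mu_D^\star(\Delta\mathbf 1)^2\ \le\ 9\bar\mu^2 .
$$

The upper bound stops growing after $\lceil D/\Delta\rceil$ steps, whichever mechanism is used. For independent noise it recovers the order $\sqrt{D\Delta}/\sigma$ of [AT22, BSA24]. The lower bound matches it up to a constant when $\bar\mu^2\ge32\log(12\bar T)$. We do not claim tightness for smaller $\bar\mu$.

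## A Proofs for Section 2

*Proof of Lemma 2.3.* Assume that $\mu>0$. Append an independent scalar Gaussian $z_{T+1}$ with shift $u_{T+1}:=(\mu^2-\sum_{t\le T}\|u_t\|^2)^{1/2}$. The squared shifts now sum to exactly $\mu^2$, and by post-processing it suffices to treat the extended vectors.

The map $z\mapsto y=z+u(z)$ is a triangular bijection. So we can write $u_t=\tilde u_t(y_1,\dots,y_{t-1})$. The law of $y$ has density $\exp(L-\mu^2/2)$ with respect to the standard Gaussian measure $\gamma$, where $L:=\sum_t\langle\tilde u_t,y_t\rangle$.

Integrating out the coordinates in reverse order gives $\int\exp(\theta L-\theta^2\mu^2/2)\,\mathrm d\gamma=1$ for every $\theta\in\mathbb R$. Hence $L\sim\mathcal N(0,\mu^2)$ under $\gamma$. By the Neyman–Pearson lemma, the most likely event for $y$ among those of $\gamma$-measure $\varepsilon$ is $\{L\ge-\mu\Phi^{-1}(\varepsilon)\}$. Its probability is $\Phi(\Phi^{-1}(\varepsilon)+\mu)$. $\blacksquare$

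## B Proofs for Section 4

### B.1 Proof of Lemma 4.3

We use the following criterion. Suppose that $p_n=\int x^{n-1}\pi(\mathrm dx)$ for a nonnegative measure $\pi$ on $[0,c)$, and that

$$
\sum_{n\ge1}p_nc^{-n}=\int\frac{\pi(\mathrm dx)}{c-x}\le1 .
$$

By (2.2), $g_n=c^n-\int\frac{c^n-x^n}{c-x}\,\pi(\mathrm dx)$. So Definition 4.1 holds with $\nu(\mathrm dx)=\pi(\mathrm dx)/(c-x)$ on $[0,c)$ and the remaining mass placed at $c$.

For (1), take $\pi=\lambda\delta_0$.

For (2), the beta integral gives

$$
p_n=\lambda^n\,\frac{\sin(\pi\gamma)}{\pi}\int_0^1x^{n-1-\gamma}(1-x)^\gamma\,\mathrm dx ,
$$

where $\pi$ in this display is the usual constant. Substituting $\lambda x$ for $x$ gives the required representation. Also $\sum_np_nc^{-n}=1-(1-\lambda/c)^\gamma\le1$.

For (3), we follow the inversion argument of [MP25]. We may assume that $\theta_1<\dots<\theta_m$. With $F(y):=1+\sum_i\omega_i/(y-\theta_i)$, we have $1-\sum_np_ny^{-n}=1/F(y)$ for large $y$. The function $F$ decreases away from its poles, and $F(0)\ge0$. Hence its $m$ zeros $x_j$ are simple, with one in $[0,\theta_1)$ and one between each pair of consecutive poles. Partial fractions give

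$$
\frac1{F(y)}=1-\sum_j\frac{\pi_j}{y-x_j},\qquad \pi_j=-\frac1{F'(x_j)}>0 .
$$

So $p_n=\sum_j\pi_jx_j^{n-1}$, and $\sum_np_nc^{-n}=1-1/F(c)<1$. $\blacksquare$

### B.2 Proof of Proposition 4.8

For quadratic losses, $\phi_2=\phi_2'$ is affine with linear part $0\preceq H\preceq I$. Up to an additive constant, $X_2=(H-3I)N_1+z_2$, which has covariance at least $4\rho^2I$. The means of the two runs differ by at most $1$. This proves the first claim.

Now take $K=\mathbb R$ and $x_0=0$. Let $\phi_1(x)=x$ and $\phi'_1(x)=x+1$, and let $\phi_2(x)=\phi'_2(x)=(x+\sin x)/2$. The last map has derivative in $[0,1]$, so Assumption 2.2 holds. The two last iterates are

$$
X^\theta=\tfrac12\theta-\tfrac52N_1+\tfrac12\sin(N_1+\theta)+z_2,\qquad\theta\in\{0,1\}.
$$

We use the Bessel expansion $e^{ia\sin u}=\sum_{n\in\mathbb Z}J_n(a)e^{inu}$. As $\rho\to\infty$, only the term $n=1$ survives, so

$$
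\mathbb E\,e^{2iX^\theta/5}\ \longrightarrow\ e^{-2/25}J_1(1/5)\,e^{6i\theta/5}.
$$

The total variation distance is at least half the difference of these expectations. That lower bound tends to $e^{-2/25}J_1(1/5)\sin(3/5)>0.051$. On the other hand, $\mu$-indistinguishable laws are within $\mu/\sqrt{2\pi}$ in total variation. Hence $\mu^\star(s)\ge1/8$ for large $\rho$. $\blacksquare$

## C Proofs for Section 5

The sequence $g_m^2/c^m$ is nonincreasing, and $V_n/\Lambda_n$ is a weighted average of its first $n$ terms. Therefore

$$
V_n/\Lambda_n\ \text{ is nonincreasing in }n. \tag{C.1}
$$

When $c=1$, we have $\Lambda_n=n$.

### C.1 Proof of Corollary 5.1

Number the times in $S$ from the last one, starting at $j=0$. The $j$-th time is at most $T-jb$. By (C.1), $V_{jb}\ge(j/k)V_T$. Theorem 3.1, subadditivity and Lemma 3.4 give

$$
\mu^\star(\Delta\mathbf 1_S)\le\frac\Delta\sigma\Big(1+\sum_{j=1}^{k-1}\sqrt{\frac{k}{jV_T}}\Big)\le\frac\Delta\sigma\Big(1+\frac{2k}{\sqrt{V_T}}\Big).
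$$

For the lower bound, apply Lemma 4.5 to $S=\{b,2b,\dots,kb\}$ with two choices of $w$. For $w=\mathbf 1$, we have $w^\top\Sigma w=\sigma^2V_T$. For $w=e_T$, we have $w^\top\Sigma w\le\sigma^2(1+\sum_np_n^2)\le2\sigma^2$. $\blacksquare$

### C.2 Proof of Corollary 5.2

Here $g_n=\binom{2n}{n}4^{-n}\asymp(n+1)^{-1/2}$, so $V_T\asymp\log T$. The first estimate follows from Corollary 5.1.

For this mechanism, $\sigma C$ is the Toeplitz matrix with first column $(g_n)$. Take $S=\{1,b+1,\dots,(k-1)b+1\}$. The first column alone gives $\|\sigma C\mathbf 1_S\|^2\ge V_T$. Also, each entry of $\sigma C\mathbf 1_S$ with index $t\ge T/2$ is at least $kg_T/2$, so $\|\sigma C\mathbf 1_S\|^2\gtrsim k^2$. Thus $\mu_{\rm all}^2\gtrsim(\Delta/\sigma)^2(\log T+k^2)$, which gives the second estimate. $\blacksquare$

### C.3 Proof of Corollary 5.4

The lower bound is Lemma 4.5 with $w_t=c^{T-t}$. For the upper bound, Lemma 3.4 and (C.1) give, for every $n\le T$,

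$$
\sum_{i=T-n+1}^{T}\mathsf U(e_i)=\sum_{m=1}^n\frac{c^{m-1}}{\sigma\sqrt{V_m}}
\le\frac1\sigma\sqrt{\frac{\Lambda_n}{V_n}}\ \sum_{m=1}^n\frac{\Lambda_m-\Lambda_{m-1}}{\sqrt{\Lambda_m}}
\le\frac{2\Lambda_n}{\sigma\sqrt{V_n}}. \tag{C.2}
$$

Take $n=T$, and apply subadditivity and Theorem 3.1. $\blacksquare$

### C.4 Proof of Corollary 5.5

**Upper bound.** If $\bar T=T$, use Corollary 5.4. Otherwise $D\le\Delta\bar T$, and we apply Theorem 3.1 with $\tau=T-\bar T$. By subadditivity, Lemma 3.4 and (C.2),

$$
\mathsf U(s^{(\tau)})\le\frac{D+2\Delta\bar T}{\sigma\sqrt{V_{\bar T}}}\le3\bar\mu .
$$

**Lower bound.** We may assume that $e^{-\bar\mu^2/16}\le1/2$, since otherwise the claimed bound is negative. As in [AT22], we use linear losses on an interval. Take $K=[-D/2,D/2]$ and $x_0=0$, with $\phi_t(x)=x+\Delta/2$ and $\phi'_t(x)=x-\Delta/2$.

Let $W_n:=Z_T-Z_{T-n}$ be the sum of the last $n$ noise terms, where $Z_0=0$. Since $g$ is nonnegative and nonincreasing,

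$$
\frac{\operatorname{Var}W_n}{\sigma^2}\le V_n+\sum_{m\ge0}(g_m-g_{m+n})^2\le V_n+\sum_{m\ge0}(g_m^2-g_{m+n}^2)\le2V_n .
$$

Consider the last visit of $X$ to $D/2$, or time $0$ if there is no visit. After that time, the projection can only increase $X$. So $X_T\le0$ implies that $W_n\le-y_n/2$ for some $1\le n\le T$, where

$$
y_n:=D+n\Delta\quad(n<T),\qquad y_T:=T\Delta .
$$

For $n\le\bar T$, we have $y_n\ge\Delta\bar T$ and $V_n\le V_{\bar T}$. For $n\ge\bar T$, we have $y_n\ge n\Delta$, and $V_n\le(n/\bar T)V_{\bar T}$ by (C.1). A union bound gives

$$
\mathbb P(X_T\le0)\le\sum_{n=1}^T\exp\Big(-\frac{\bar\mu^2}{16}\max\Big\{1,\frac n{\bar T}\Big\}\Big)\le3\bar Te^{-\bar\mu^2/16}=:\varepsilon .
$$

By symmetry, $\mathbb P(X'_T\ge0)\le\varepsilon$. If the two laws are $\mu$-indistinguishable, it follows that $\Phi(-\mu/2)\le\varepsilon$.

Finally, for $x\ge0$ and a standard normal variable $\zeta$, Jensen's inequality gives

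$$
\Phi(-x)=e^{-x^2/2}\,\mathbb E\big[e^{-x\zeta};\,\zeta>0\big]\ge\tfrac12e^{-x^2/2-x\sqrt{2/\pi}}\ge\tfrac14e^{-x^2}.
$$

Hence $e^{-\mu^2/4}\le12\bar Te^{-\bar\mu^2/16}$, which is the claim. $\blacksquare$
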